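\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}

\title{Graph equivalence via a continuous evolution: the exact power of simplex dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The simplex dynamics of Gudkov and Nussinov was proposed as a polynomial time solution of the graph equivalence problem, and is known to fail on some graphs. We determine exactly which graphs it separates, for pair forces and for $k$-body forces. One generic force law is optimal for all graphs at once, and its power is that of an explicit refinement of unordered vertex pairs. Even forces among $\log_3 n-O(1)$ bodies miss graphs that the classical Weisfeiler--Leman test separates, whereas pair forces with three particles per vertex reproduce that test exactly.
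\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple graph on $n\ge3$ vertices, with connectivity matrix $C$: the entry $C_{ij}$ is $1$ if $i$ and $j$ are adjacent and $0$ otherwise. Two graphs are equivalent, or isomorphic, when
\begin{equation}
C'=P^TCP
\end{equation}
for some permutation matrix $P$. The graph equivalence problem is to decide whether such a $P$ exists.

Gudkov and Nussinov \cite{gn} put the vertices at the corners of a regular simplex, let adjacent vertices attract and the others repel, and compared the lists of distances after some time. They claimed that this solves the problem in polynomial time. The claim is false: Shiau, Joynt and Coppersmith \cite{sjc} showed that strongly regular graphs with equal parameters give equal lists. Golovkins \cite{gol} studied a Newtonian variant that compares coordinates, and showed that a polynomial combinatorial algorithm covers it. He fixed one force law and left the effect of that choice aside. These results limit the method but do not say what it can achieve.

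We settle this question, for forces involving any number $k$ of bodies. Below, WL denotes the classical (two-dimensional) Weisfeiler--Leman refinement of ordered vertex pairs \cite{wl}.
\begin{enumerate}
\item No $k$-body dynamics is stronger than a certain refinement of \emph{unordered} pairs. A generic time-independent force law, read at a single time, attains this bound on all graphs of all sizes (Theorem 1). Three-body forces are no stronger than pair forces.
\item For every $k\ge3$ there are two graphs on $4\cdot3^{k+1}+2$ vertices that WL separates and that no $k$-body dynamics separates (Theorem 2).
\item With three particles per vertex, pair forces have exactly the power of WL (Theorem 3). This is a strict improvement on the original algorithm.
\end{enumerate}

For pair forces our refinement is Cameron's Jordan stabilization \cite{cam}. Klin, Muzychuk and Reichard \cite{kmr,mrk} found edge-colored complete graphs on which it stops short of the symmetrized WL partition, and raised the comparison of the two procedures as a challenge. Their examples are the closest precedent for the case $k=3$ of Theorem 2. That theorem gives a separation on uncolored simple graphs which survives the counting of configurations of any fixed size. Related refinements, on multisets of vertices or with several new vertices per step, appear in \cite{zhao,feng}.

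We do not obtain a faster algorithm for general graphs. The best bounds there remain Babai's quasipolynomial one \cite{babai} and its recent improvements to $n^{O(\log n)}$ \cite{hj} and $n^{o(\log n)}$ \cite{new}. Our advance is the complete determination of the power of the dynamical method.

\section{The Dynamical Model and Its Combinatorial Counterpart}

The vertices are represented by unit vectors $\vec r_1,\dots,\vec r_n$ in $n-1$ dimensions. We describe the shape by the products $X_{ij}=\vec r_i\cdot\vec r_j$, $i\ne j$, so that $|\vec r_i-\vec r_j|^2=2-2X_{ij}$. The initial regular simplex has
\begin{equation}
X^0_{ij}=-\gamma,\qquad \gamma=1/(n-1).
\end{equation}
A \emph{tuple} $v=(v_1,\dots,v_\ell)$ always consists of distinct vertices. For a function $M$ on unordered pairs we write $M[v]=(M_{v_av_b})_{a<b}$.

A \emph{$k$-body potential} $u$ consists of one $C^2$ function $u_A$ on $[-2,2]^{\ell(\ell-1)/2}$ for every graph $A$ on $\{1,\dots,\ell\}$, $2\le\ell\le k$. These potentials form a Banach space $\cB_k$ in the $C^2$ norm, and this space does not depend on $n$. The energy and the couplings are
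\begin{equation}
U=\sum_{\ell=2}^k\ \sum_{v=(v_1,\dots,v_\ell)}u_{C[v]}(X[v]),\qquad
W^u_{ij}(X)=\frac{\partial U}{\partial X_{ij}} .
\end{equation}
The model of \cite{gn} is the case $k=2$, with one function for edges and one for non-edges. (A singularity at zero distance can be removed without changing a collision-free trajectory.) Steepest descent on the sphere reads
\begin{equation}
\label{eq:r}
\dot{\vec r}_i=-\sum_{j\ne i}W^u_{ij}\,(\vec r_j-X_{ij}\vec r_i),
\end{equation}
and its solution exists for all times. The \emph{signature} of $G$ at time $t$ is the multiset of the values $(C_{ij},X_{ij}(t))$. Thus each distance is marked as belonging to an edge or a non-edge.

For functions $W,Y$ on pairs let $W\circ Y$ be the entrywise product, let $\mathbf 1$ be the constant function, and put
\begin{equation}
(W*Y)_{ij}=\sum_{l\ne i,j}(W_{il}Y_{lj}+Y_{il}W_{lj}),\qquad
SW=2W+W*\mathbf 1 .
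\end{equation}
Thus $(SW)_{ij}$ is the sum of the $i$th and $j$th row sums of $W$. Equation (\ref{eq:r}) gives a closed equation for the shape,
\begin{equation}
\label{eq:X}
\begin{split}
\dot X&=F_u(X)=V(X,W^u(X)),\\
V(X,W)&=X\circ S(W\circ X)-2W-W*X .
\end{split}
\end{equation}
We denote its solution by $X^u(t)$. At the initial point,
\begin{equation}
\label{eq:T}
V(X^0,W)=-(1+\gamma)\,TW,\qquad T=2-\gamma S .
\end{equation}
If $B$ is the vertex--pair incidence matrix, then $S=B^TB$ and $BB^T=(n-2)I+J$, with $J$ the all-ones matrix. Hence $T$ is symmetric, its eigenvalues lie in $\{0,\,n/(n-1),\,2\}$, and its kernel consists of the constants.

To compare graphs we treat a whole family of graphs on $n$ vertices at once. From now on a \emph{pair} $p$ is a graph of the family together with two of its vertices. All operations act graph by graph.

Given a coloring $c$ of the pairs, a \emph{pattern} is an array $\pi=(\pi_{ab})_{1\le a<b\le\ell}$ of colors, with $2\le\ell\le k$. Define
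\begin{equation}
N_\pi(p)=\#\{v:\ \{v_1,v_2\}=p,\ c[v]=\pi\}.
\end{equation}
Let $\cA$ be the space of functions constant on color classes, and $E_a\in\cA$ the indicator of color $a$. We call $c$ \emph{$k$-stable} if $C\in\cA$ and all $N_\pi\in\cA$. For $\ell=2$ the counts are $2E_a$, and for $\ell=3$ they are $E_a\circ(E_b*E_d)$. So $c$ is $3$-stable exactly when $\cA$ contains $C$ and is closed under $*$.

Start from the coloring by $C$ and repeatedly split the classes according to the numbers $N_\pi$. The process ends in a $k$-stable coloring $\chi_k$. Every $k$-stable coloring refines $\chi_k$, by induction on the rounds, since a count for a coarser coloring is a sum of counts for a finer one. Whether two pairs have the same color depends only on their own two graphs. We write $G\equiv_kH$ if every color of $\chi_k$ occurs equally often in $G$ and $H$.

\head{Theorem 1.} {\em Let $k\ge2$, $\kappa=\max(k,3)$ and $\tau>0$.

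(a) If $\chi_\kappa(p)=\chi_\kappa(q)$, then $X^u_p(t)=X^u_q(t)$ for all $u\in\cB_k$ and all $t$. The same holds for potentials that vary with time, and for the discretized motion in which each step is followed by a return to the sphere.

(b) There is a dense $G_\delta$ subset of $\cB_k$ such that, for every $u$ in it, every $n\ge3$ and all pairs $p,q$ in graphs on $n$ vertices,
\[
\chi_\kappa(p)=\chi_\kappa(q)\iff C_p=C_q\ \text{ and }\ X^u_p(\tau)=X^u_q(\tau).
\]
For such $u$, two graphs have the same signature at time $\tau$ if and only if $G\equiv_\kappa H$.}

\medskip
We call the potentials in (b) \emph{generic}. The pair potentials with $u'<0$ on edges and $u'>0$ on non-edges form a nonempty open set. So a generic law can be chosen attractive on edges and repulsive on non-edges, as in \cite{gn}.

For the discretized motion we also need diagonal entries. We identify a function on pairs with a symmetric matrix with zero diagonal.

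\head{Lemma 1.} {\em Take a $3$-stable coloring, and let $\cD$ be the space of vertex functions $z$ such that the function $z_i+z_j$ lies in $\cA$. Then $\cD$ contains the row sums of every element of $\cA$, and $\varphi(z)\in\cD$ for all $z\in\cD$ and all functions $\varphi$. The space
\[
\cJ=\{W+{\rm diag}\,z:\ W\in\cA,\ z\in\cD\}
\]
contains $M\bullet M'=MM'+M'M$ and $MM'M$ whenever it contains $M$ and $M'$.}

\step{Proof.} The statement on row sums is $S\cA\subseteq\cA$. For $z\in\cD$ put $Z_{ij}=z_i+z_j$. Then
\[
\big((Z\circ Z)*\mathbf 1-Z*Z\big)_{ij}=(n-2)(z_i-z_j)^2 .
\]
So the color of $\{i,j\}$ determines the unordered values $z_i,z_j$, and $\varphi(z)\in\cD$. The square of $W+{\rm diag}\,z$ has off-diagonal part $\frac12W*W+Z\circ W$ and diagonal $z_i^2+\sum_lW_{il}^2$, so it lies in $\cJ$. Polarization gives $M\bullet M'$, and $2MM'M=M\bullet(M\bullet M')-M^2\bullet M'$. \done

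\step{Proof of Theorem 1(a).} We extend the invariant-subspace argument used in \cite{sjc} for strongly regular graphs. Let $\cA$ belong to $\chi_\kappa$, and suppose $X\in\cA$. Then $C[v]$ and $X[v]$ depend only on the pattern of $v$. The coupling $W^u_p(X)$ is a sum of terms $\partial_{ab}u_{C[v]}(X[v])$ with $\{v_a,v_b\}=p$. Moving the positions $a,b$ to the front shows that $W^u(X)$ is a linear combination of the $N_\pi$, so it lies in $\cA$. By Eq.~(\ref{eq:X}), $F_u(X)\in\cA$. The vector field is therefore tangent to $\cA$ at all times, and $X^0\in\cA$. By uniqueness of solutions, the trajectory stays in $\cA$.

A discrete step of size $\delta$ changes the Gram matrix by
\[
I+X\ \longmapsto\ DM(I+X)MD,\qquad M=I-\delta\,(W^u-{\rm diag}\,z).
\]
Here $z$ is the vector of row sums of $W^u\circ X$ for the tangential force, and of $W^u$ for the unprojected force. The diagonal matrix $D$ consists of the inverse square roots of the diagonal entries of $M(I+X)M$. By Lemma 1 all these matrices lie in $\cJ$. \done

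\section{The resolving power and complexity of the dynamical evolution}

We now prove Theorem 1(b). The difficulty is that a fixed potential cannot address one color class at one chosen moment: different classes may pass through the same distance at different times. We show that fixed potentials nevertheless obey no more polynomial identities than potentials which can be switched at will. The use of localized variations and of invariance under vector fields is borrowed from geometric control theory \cite{sus}.

Fix $n$. Until the last step, the family consists of all graphs on $n$ vertices other than the complete and the empty graph. Let $\cI$ be the set of polynomials $f$ in the variables $X_p$ such that
\begin{equation}
f(X^u(t))=0\qquad\text{for all }u\in\cB_k,\ t\ge0 .
\end{equation}
We use three standard facts. Polynomial potentials are dense in $\cB_k$. The solution $X^u(t)$ is continuous in $u$. For polynomial $u$ and $b$, the solution $X^{u+\eta b}(t)$ is real analytic in $(\eta,t)$.

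\step{Step 1. If $f\notin\cI$ and $s>0$, the set of $u$ with $f(X^u(s))\ne0$ is open and dense.}

It is open by continuity. Since $X^{\lambda u}(t)=X^u(\lambda t)$, it is nonempty, so it contains a polynomial potential $b$. For any polynomial $u$, the function $\eta\mapsto f(X^{u+\eta(b-u)}(s))$ is analytic and is nonzero at $\eta=1$. It is therefore nonzero at arbitrarily small $\eta$.

\step{Step 2. No distance is frozen: $X_p+\gamma\notin\cI$ for every $p$.}

Take the linear pair potential with $W^u=C$, and let $d_i$ be the degrees. By Eq.~(\ref{eq:T}),
\[
\dot X_{ij}(0)=-(1+\gamma)\big(2C_{ij}-\gamma(d_i+d_j)\big).
\]
This vanishes only if $d_i=d_j=n-1$ or $d_i=d_j=0$. In the first case put $\vec R=\sum_l\vec r_l$. Then $\dot{\vec r}_i=-\vec R+(\vec r_i\cdot\vec R)\vec r_i$, and likewise for $j$. By symmetry $\vec r_i\cdot\vec R=\vec r_j\cdot\vec R$, so
\[
\dot X_{ij}=-2(\vec r_i\cdot\vec R)(1-X_{ij}).
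\]
At $t=0$ we have $\vec R=0$ and $\dot{\vec R}=-(1+\gamma)\sum_ld_l\vec r_l$. Hence
\[
\ddot X_{ij}(0)=2(1+\gamma)^2\Big(n-1-\gamma\sum_{l\ne i}d_l\Big),
\]
which is positive because the graph is not complete. The second case reduces to the first by taking $W^u=\mathbf 1-C$.

\step{Step 3. If $f\in\cI$ and $b$ is a polynomial potential, then $\nabla f\cdot F_b\in\cI$.}

By Steps 1 and 2, the polynomial potentials $u$ for which every $X_p^u(t)$ is a nonconstant function of $t$ are dense. It suffices to show that $\nabla f\cdot F_b$ vanishes at $X(s)$, where $X(t)=X^u(t)$ for such a $u$, and $s>0$.

Let $Z_\ell$ be the finite set of points $X(s)[v]$, with $v$ ranging over the $\ell$-tuples of all graphs in the family. Let $\phi$ be a smooth function supported in the unit ball and equal to $1$ near the origin. For small $\epsilon$ define a potential $b^\epsilon$ by
\begin{equation}
b^\epsilon_A(x)=\sum_{z\in Z_\ell}\phi\Big(\frac{x-z}{\epsilon}\Big)\,\nabla b_A(z)\cdot(x-z).
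\end{equation}
Its gradients are bounded uniformly in $\epsilon$, and they agree with those of $b$ on $Z_\ell$. Thus $F_{b^\epsilon}(X(s))=F_b(X(s))$.

Each coordinate of $X(t)$ is analytic and nonconstant. So there are only finitely many $t\in[0,s]$ at which some $X(t)[v]$ lies in $Z_\ell$. At every other $t$ we have $F_{b^\epsilon}(X(t))=0$ for small $\epsilon$. The variation $\xi_\epsilon(t)=\partial_\eta X^{u+\eta b^\epsilon}(t)|_{\eta=0}$ solves
\[
\dot\xi_\epsilon=F_u'(X(t))\,\xi_\epsilon+F_{b^\epsilon}(X(t)),\qquad \xi_\epsilon(0)=0,
\]
where $F_u'$ is the Jacobian. By variation of constants and dominated convergence, $\xi_\epsilon(s)\to0$ as $\epsilon\to0$.

Differentiating $f(X^w(t))=0$ in $t$ gives $(\nabla f\cdot F_w)(X^w(s))=0$ for every potential $w$. Put $w=u+\eta b^\epsilon$, so that $F_w=F_u+\eta F_{b^\epsilon}$, and differentiate at $\eta=0$:
\[
\nabla(\nabla f\cdot F_u)(X(s))\cdot\xi_\epsilon(s)+(\nabla f\cdot F_b)(X(s))=0 .
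\]
Letting $\epsilon\to0$ proves the claim.

\medskip
Now give $p$ and $q$ the same color when $C_p=C_q$ and $X_p-X_q\in\cI$. In Steps 4 and 5, $c$, $\cA$ and $N_\pi$ refer to this coloring.

\step{Step 4. Let $W$ be a linear combination of the $N_\pi$ with $\ell\le k$; for instance, $W\in\cA$. If $f\in\cI$, then $\nabla f\cdot V(X,W)\in\cI$.}

By linearity we may take $W=N_\pi$. Fix $s>0$. By Step 1, for a dense set of $u$ the point $X=X^u(s)$ has the property that $(C_p,X_p)$ determines $c(p)$. Then $(C[v],X[v])$ determines $c[v]$. By Hermite interpolation there is a polynomial potential $b$ such that $\nabla b_{C[v]}(X[v])$ is the unit vector in the direction $(1,2)$ when $c[v]=\pi$, and is zero for all other $v$. For this $b$ we have $W^b(X)=N_\pi$, so Step 3 gives $\nabla f(X)\cdot V(X,N_\pi)=0$. Continuity extends this to all $u$ and to $s=0$.

\step{Step 5. The coloring $c$ is $\kappa$-stable.}

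Apply Step 4 to $f=X_p-X_q$ with $c(p)=c(q)$, and evaluate at $X^0$. By Eq.~(\ref{eq:T}),
\begin{equation}
\label{eq:TA}
TN_\pi\in\cA\quad(\ell\le k),\qquad T\cA\subseteq\cA,\qquad S\cA\subseteq\cA .
\end{equation}
Let $\Pi$ replace a function by its mean on each graph. This is the orthogonal projection onto the kernel of $T$, so $1-\Pi=Tg(T)$ for some polynomial $g$. It follows that $\Pi\cA\subseteq\cA$ and $(1-\Pi)\cA\subseteq T\cA$.

Next apply Step 4 twice to the same $f$, first with $W\in\cA$ and then with $W'\in\cA$, and evaluate at $X^0$. This shows that the derivative of $V(\cdot,W)$ at $X^0$ in the direction $Y=TW'$ lies in $\cA$. That derivative is
\[
Y\circ S(W\circ X^0)+X^0\circ S(W\circ Y)-W*Y .
\]
The first two terms lie in $\cA$ by Eq.~(\ref{eq:TA}). Hence $W*Y\in\cA$ for all $Y\in T\cA$, and in particular for all $Y\in(1-\Pi)\cA$. For $Y\in\Pi\cA$ we have $W*Y=Y\circ(SW-2W)\in\cA$ directly. So $\cA$ is closed under $*$, and $c$ is $3$-stable. This completes the step for $k\le3$.

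For larger $k$, Eq.~(\ref{eq:TA}) gives
\begin{equation}
\label{eq:mean}
N_\pi-\Pi N_\pi\in\cA .
\end{equation}
Let $p$ in $G$ and $q$ in $H$ have the same color, where possibly $G=H$. Evaluating $\Pi E_a\in\cA$ at $p$ and $q$ shows that every color $a$ occurs equally often in $G$ and $H$. Both graphs have edges and non-edges, so some color other than $\pi_{12}$ occurs in both. On that color $N_\pi$ vanishes, and Eq.~(\ref{eq:mean}) then shows that $N_\pi$ has the same mean on $G$ and on $H$. Using Eq.~(\ref{eq:mean}) at $p$ and $q$ gives $N_\pi(p)=N_\pi(q)$.

\step{Step 6. Conclusion.}

By Step 5, $c$ refines $\chi_\kappa$. So if $C_p=C_q$ and $\chi_\kappa(p)\ne\chi_\kappa(q)$, then $X_p-X_q\notin\cI$. By Steps 1 and 2, each of the conditions $X^u_p(\tau)\ne X^u_q(\tau)$, for such $p,q$, and $X^u_p(\tau)\ne-\gamma$ holds on an open dense set of potentials. Over all $n$ these are countably many conditions. By Baire's theorem they hold together on a dense $G_\delta$ set.

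It remains to add the complete and the empty graph. In each of them all pairs have one color and $W^u(X^0)$ is constant, so $X_p\equiv-\gamma$ by Eq.~(\ref{eq:T}). These two graphs are thus separated from all others by $X$, and from each other by $C$. Together with part (a) this proves part (b). \done

Theorem 1(b) concerns exact real numbers. It gives neither an explicit generic potential nor a lower bound on the gaps between unequal distances. These are not needed to obtain the verdict of the optimal dynamics. On two graphs the refinement stops after at most $n^2$ rounds, so that verdict can be computed in deterministic time $n^{O(k)}$ with integers only.

\section{Applications of the method}

We first record some direct consequences. Let $\mathsf C^k$ be first order logic with $k$ variables and counting quantifiers. We use two results of Cai, F\"urer and Immerman \cite{cfi}. WL separates two graphs exactly when some sentence of $\mathsf C^3$ does. Also, for every $k$ there are non-isomorphic graphs on $O(k)$ vertices that satisfy the same sentences of $\mathsf C^k$.

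For fixed $n$ and $k\ge3$, each color of $\chi_k$ is definable in $\mathsf C^k$. This follows by induction on the rounds, since $N_\pi$ counts extensions of a pair by at most $k-2$ vertices. Hence pair forces are never stronger than WL, and a dynamics that separates all graphs needs forces among $\Omega(n)$ bodies.

On the other hand, generic four-body forces determine the number of $4$-cliques. They therefore separate the $4\times4$ rook's graph from the Shrikhande graph, which WL cannot do. One might expect that a few more bodies would make the dynamics stronger than WL on all graphs. This is not so.

\head{Theorem 2.} {\em For every $k\ge3$ there are simple graphs $G_+$ and $G_-$ on $n=4\cdot3^{k+1}+2$ vertices such that WL separates them and $G_+\equiv_kG_-$. Consequently their signatures agree at all times for every $k$-body potential, time dependent or not, in the continuous and in the discretized motion.}

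\medskip
The graphs contain a chain of levels, each of which passes a sense of rotation to the next. WL can carry this sense from one end of the chain to the other, whereas a distance cannot record it. The idea of a twist that can be moved away from any small set of vertices comes from \cite{cfi}.

\step{Construction.} Put $m=k+1$ and $e=3^{m-1}$. The \emph{ordinary} vertices are the triples $(x,y,z)\in\mathbb Z_{3^m}\times\mathbb Z_2\times\mathbb Z_2$. The \emph{level} of two distinct ordinary vertices $a=(x,y,z)$ and $a'=(x',y',z')$ is the largest $i\le m$ such that $3^i$ divides $x'-x$. At level $m-1$ we always name them so that $x'=x+e$. Adjacency is defined by
\begin{equation}
\label{eq:adj}
\begin{array}{ll}
x'-x\equiv\pm3^i\pmod{3^{i+2}}\qquad&\text{at level }i\le m-2,\\
z=y'&\text{at level }m-1,\\
y=y'&\text{at level }m .
\end{array}
\end{equation}
For $\eta=\pm1$ let $\rho(a)\in\{0,1,2\}$ be the residue of $\eta x$ modulo $3$. The graph $G_\eta$ has two further, non-adjacent vertices $t_1,t_2$, and $t_j$ is joined to $a$ when $\rho(a)\ge j$.

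\step{WL separates the graphs.} The three lines of Eq.~(\ref{eq:adj}) give an ordinary vertex $4e-4$, $4$ and $1$ neighbors respectively. Its degree is therefore $4e+1+\rho(a)$, while $t_1$ and $t_2$ have degrees $8e$ and $4e$. So degrees identify the ordinary vertices and determine $\rho$. For $0\le i\le m-1$ consider the relation on ordinary vertices
\[
O_i=\{(a,a'):\ x'-x\equiv\eta\,3^i\pmod{3^{i+1}}\}.
\]
We claim that one formula of $\mathsf C^3$ defines $O_i$ in both graphs. For $i=0$ the condition is $\rho(a')-\rho(a)\equiv1\pmod 3$. For $i\le m-2$, the adjacent members of $O_i$ are those with $x'-x\equiv\eta3^i\pmod{3^{i+2}}$. Composing three copies of this relation gives exactly $O_{i+1}$, and composition needs only three variables. This proves the claim.

The relation $O_{m-1}$ says that $x'=x+\eta e$. Consider the following sentence of $\mathsf C^3$: there is a triangle $a,a',a''$ with $(a,a')\in O_{m-1}$ and $(a,a'')\in O_{m-1}$. It is true in $G_+$, as shown by $(0,0,0)$, $(e,0,0)$, $(e,0,1)$. In $G_-$ the vertices $a',a''$ would both have first coordinate $x-e$. Adjacency to $a$ forces $z'=y=z''$, and their mutual adjacency forces $y'=y''$. Then $a'=a''$, so the sentence is false in $G_-$.

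\step{A common coloring.} In both graphs give $\{t_1,t_2\}$ its own color, and give $\{t_j,a\}$ the color $(j,\rho(a))$. The color of an ordinary pair consists of its level, the set $\{\rho(a),\rho(a')\}$, and
\[
\begin{array}{ll}
x'-x\bmod 3^{i+2},\text{ up to sign,}\qquad&\text{at level }i\le m-2,\\
z+y'&\text{at level }m-1,\\
(y+y',\,z+z')&\text{at level }m .
\end{array}
\]
The color determines adjacency, by the same rule in both graphs. Let $\Gamma$ fix $t_1,t_2$ and be generated by the maps
\begin{align*}
(x,y,z)&\mapsto(\alpha x+\beta,\,y,\,z),&&\alpha\equiv1\ ({\rm mod}\ 9),\quad\beta\equiv0\ ({\rm mod}\ 3),\\
(x,y,z)&\mapsto(x,\,y+h(x),\,z+h(x+e)),&&h:\mathbb Z_{3^m}\to\mathbb Z_2\text{ arbitrary}.
\end{align*}
These maps preserve all colors. Within either graph, $\Gamma$ is also transitive on every color class, as we now check.

Take two pairs of the same color at level $i\le m-2$. They can be ordered so that their first vertices have the same $\rho$ and their differences $x'-x$ agree modulo $3^{i+2}$. For $i\ge1$ this holds because $\rho(a)=\rho(a')$. For $i=0$, order the pairs so that the values of $\rho$ match. The differences are then units that agree modulo $3$, and agree up to sign modulo $9$, so they agree modulo $9$. A map of the first kind now matches the first coordinates. The four points $x,x+e,x',x'+e$ are distinct, so a map of the second kind matches the four bits.

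In the remaining cases a translation matches the first coordinates. At level $m-1$, the values of $h$ at $x,x+e,x+2e$ adjust $y,z,z'$, and the color then fixes $y'$. At level $m$, and for pairs $\{t_j,a\}$, the values at $x,x+e$ adjust $y,z$, and the color fixes the rest.

\step{The coloring is $k$-stable.} For $1\le j\le m-1$ let $\langle x\rangle_j$ be the residue of $x$ modulo $3^j$ of least absolute value. Define an involution $\sigma_j$ by
\[
x\mapsto x-2\langle x\rangle_j,
\]
keeping $y,z,t_1,t_2$ fixed, and regard it as a map from $G_+$ to $G_-$. It negates $x$ modulo $3^j$, and it leaves $x'-x$ unchanged whenever $3^j$ divides $x'-x$. So it preserves levels and $\rho$. It preserves colors at levels $i\le j-2$, where the difference is negated modulo $3^{i+2}$. It also preserves colors at levels $i\ge j$, where the difference is unchanged. Thus $\sigma_j$ preserves the color of every pair except possibly those at level $j-1$.

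Among $\ell\ge1$ elements of $\mathbb Z_{3^m}$ at most $\ell-1$ different levels below $m$ occur. Indeed, if the least such level is $i$, the elements split into at least two classes modulo $3^{i+1}$. Pairs from different classes have level $i$, and induction applies within each class.

A pattern $\pi$ that occurs in either graph therefore involves at most $k-1$ levels below $m$. There are $m-1=k$ choices of $j$, so we can choose $j$ with level $j-1$ absent from $\pi$. Then $\sigma_j$ is a bijection between the tuples of pattern $\pi$ in $G_+$ and those in $G_-$. Taking $\ell=2$ shows that each color occurs equally often in the two graphs.

Finally, $N_\pi$ vanishes outside the class $\pi_{12}$. By the transitivity of $\Gamma$ it is constant on that class within each graph. The constant is the number of tuples of pattern $\pi$ divided by the size of the class, so it is the same in both graphs. The coloring is therefore $k$-stable and refines $\chi_k$. Hence $G_+\equiv_kG_-$, and Theorem 1(a) gives the statement on signatures. \done

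For the algorithm of \cite{gn} it is enough to take $k=3$, which gives graphs on $326$ vertices. For $k\ge4$, the $k$-body dynamics and WL are incomparable. We do not know whether $O(\log n)$ bodies always suffice to separate the graphs that WL separates.

The defect can be repaired by adding particles instead of enlarging the interactions. Let $G^{(3)}$ have vertices $(i,\lambda)$, where $i$ is a vertex of $G$ and $\lambda\in\{0,1,2\}$ is a \emph{layer}. Layer $0$ is a copy of $G$, and layers $1$ and $2$ are cliques. In addition, join $(i,0)$ to $(i,1)$, and join $(i,1)$ to $(j,2)$ for all $i\ne j$.

\head{Theorem 3.} {\em For a generic pair potential, $G^{(3)}$ and $H^{(3)}$ have different signatures at time $\tau$ if and only if WL separates $G$ from $H$.}

\step{Proof.} The argument follows the coordinatization of Jordan algebras with three connected idempotents \cite{jac}. By Theorem 1 we must compare WL with the relation $G^{(3)}\equiv_3H^{(3)}$. Let $\omega$ be the stable WL coloring of the ordered pairs of $G$ and $H$.

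Suppose that WL does not separate $G$ from $H$. Color $((i,\lambda),(j,\mu))$ by $(\lambda,\mu,\omega(i,j))$. This coloring of ordered pairs is WL-stable and determines adjacency, and each color occurs equally often in the two graphs. Merging every color with its transpose gives a $3$-stable coloring of unordered pairs. Hence $G^{(3)}\equiv_3H^{(3)}$.

For the converse, let $\cJ$ be the space of Lemma 1 for the coloring $\chi_3$ of the two enlarged graphs. The degrees in layers $0$, $1$ and $2$ are at most $n$, exactly $2n-1$ and exactly $2n-2$. So the diagonal projections $Q_\lambda$ onto the layers lie in $\cJ$. Hence so do $Q_\lambda MQ_\lambda$ and $Q_\lambda MQ_\mu+Q_\mu MQ_\lambda$ for all $M\in\cJ$.

For $\lambda\ne\mu$ and an $n\times n$ matrix $K$ (one for each graph), let $K^{\lambda\mu}$ have $K$ in block $(\lambda,\mu)$, $K^T$ in block $(\mu,\lambda)$, and zeros elsewhere. Put $\cR_{\lambda\mu}=\{K:K^{\lambda\mu}\in\cJ\}$. For distinct $\lambda,\mu,\nu$,
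\begin{equation}
\label{eq:coord}
K^{\lambda\mu}\bullet L^{\mu\nu}=(KL)^{\lambda\nu}.
\end{equation}
The blocks of the all-ones matrix and of the connectivity matrix show that $J^{\lambda\mu}$, $I^{01}$ and $I^{12}$ lie in $\cJ$. By Eq.~(\ref{eq:coord}), so does $I^{02}$. Multiplying by these identity blocks shows that all six spaces $\cR_{\lambda\mu}$ are one space $\cR$.

This space is closed under matrix products by Eq.~(\ref{eq:coord}), under transposition because $K^{\lambda\mu}=(K^T)^{\mu\lambda}$, and under entrywise products because $\cA$ is. It contains $I$ and $J$. It also contains $C$, because the $\bullet$ product of $I^{01}$ with the $(0,0)$ block of the connectivity matrix is $C^{01}$. A round of WL uses only these operations, so $\cR$ contains the indicator of every color of $\omega$. If $G^{(3)}\equiv_3H^{(3)}$, every function in $\cA$ has the same sum over the two graphs. Then every color of $\omega$ occurs equally often in $G$ and $H$, and WL does not separate them. \done

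Pair forces among $3n$ particles thus separate everything that pair or three-body forces separate with $n$ particles. They also separate the graphs $G_\pm$, on which $n$ particles fail even with forces among $\log_3n-O(1)$ bodies.

\begin{thebibliography}{99}

\bibitem{gn} V. Gudkov and S. Nussinov, ``Graph equivalence and characterization via a continuous evolution of a physical analog'', arXiv:cond-mat/0209112 (2002).
\bibitem{sjc} S.-Y. Shiau, R. Joynt and S.N. Coppersmith, ``Physically-motivated dynamical algorithms for the graph isomorphism problem'', arXiv:quant-ph/0312170 (2003).
\bibitem{gol} M. Golovkins, ``On the solution of graph isomorphism by dynamical algorithms'', arXiv:cs/0505076 (2005).
\bibitem{wl} B. Weisfeiler and A. Leman, Nauchno-Technicheskaya Informatsia, Ser. 2, No. 9, 12 (1968). Ordered pairs are first colored as equal, adjacent or non-adjacent. The color $\omega(i,j)$ is then repeatedly refined by the multiset, over $l$, of the ordered pairs $(\omega(i,l),\omega(l,j))$. Two graphs are separated if some color occurs in them with different frequencies.
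\bibitem{cam} P.J. Cameron, ``Coherent configurations, association schemes and permutation groups'', in {\em Groups, Combinatorics and Geometry}, World Scientific, 2003.
\bibitem{kmr} M. Klin, M. Muzychuk and S. Reichard, ``Proper Jordan schemes exist. First examples, computer search, patterns of reasoning. An essay'', arXiv:1911.06160 (2019).
\bibitem{mrk} M. Muzychuk, S. Reichard and M. Klin, ``On Jordan schemes'', arXiv:1912.04551 (2019).
\bibitem{zhao} L. Zhao, L. H\"artel, N. Shah and L. Akoglu, ``A practical, progressively-expressive GNN'', Advances in Neural Information Processing Systems {\bf 35} (2022).
\bibitem{feng} J. Feng, L. Kong, H. Liu, D. Tao, F. Li, M. Zhang and Y. Chen, ``Extending the design space of graph neural networks by rethinking folklore Weisfeiler-Lehman'', arXiv:2306.03266 (2023).
\bibitem{babai} L. Babai, ``Graph isomorphism in quasipolynomial time'', Proc. 48th ACM Symposium on Theory of Computing, 684 (2016).
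\bibitem{hj} M. Hajiaghayi and M. JafariRaviz, ``Deterministic $n^{O(\log n)}$ graph isomorphism algorithm via inherited decompositions'', arXiv:2611.01399 (2026).
\bibitem{new} ``Graph isomorphism in $2^{o(\log^2n)}$ time via common extensions of local bijections'', arXiv:2612.35979 (2026); ``Deterministic graph isomorphism in $n^{o(\log n)}$ time'', arXiv:2612.39483 (2026). We use no result of these preprints.
\bibitem{sus} H.J. Sussmann, ``Orbits of families of vector fields and integrability of distributions'', Trans. Amer. Math. Soc. {\bf 180}, 171 (1973).
\bibitem{cfi} J.-Y. Cai, M. F\"urer and N. Immerman, ``An optimal lower bound on the number of variables for graph identification'', Combinatorica {\bf 12}, 389 (1992).
\bibitem{jac} N. Jacobson, {\em Structure and Representations of Jordan Algebras}, American Mathematical Society, Providence, 1968.

\end{thebibliography}
\end{document}
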